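\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\clB}{{\overline{B}}}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{The Exact Hausdorff Content of Limsup Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 30L99 (28A80, 11J83)}

\begin{document}

\begin{abstract}
Eriksson-Bique proved that a scale-invariant lower bound for the Hausdorff content of unions of small balls passes to the limsup set, at the price of inflating the balls and losing a constant. We remove both losses. Under his hypothesis, and for a right-continuous gauge, the content of the limsup set is \emph{equal} to the limit of the contents of the unions, at every scale and in every complete metric space.

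We also determine when a dimension function has to be doubling for this to hold. In Euclidean spaces, and in all doubling metric spaces, it need not be. On the other hand, for every dimension function that is not doubling at zero the conclusion fails in some compact space, however much the balls are inflated.

There are two applications: a large intersection theorem in complete separable metric spaces, and a mass transference principle for Hausdorff measures in which the reference measure is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cB$ be a collection of closed balls in a complete metric space $X$, and write $\cB|_r$ for its members of radius at most $r$. The points that lie in arbitrarily small balls of $\cB$ form the \emph{limsup set}
\[
\limsup\cB:=\bigcap_{r>0}\bigcup\cB|_r .
\]
One can often bound the Hausdorff content of each union $\bigcup\cB|_r$ from below, and would like the same bound for the intersection. Content is not continuous along decreasing sequences of sets, so some hypothesis is needed. Eriksson-Bique \cite{EB} found a very flexible one: it is enough that the unions be uniformly large inside the balls of $\cB$ themselves. From this he derived, among other things, the Mass Transference Principle and Federer's characterization of sets of finite perimeter. His conclusion concerns inflated balls, loses a constant, and requires a doubling gauge. We examine each of these three restrictions and obtain the following.

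\begin{enumerate}
\item \textbf{An exact formula.} No inflation is needed, and no constant is lost for right-continuous gauges. The hypothesis of \cite{EB} forces the content to be continuous along the sequence of unions (Theorem \ref{thm:main}).
\item \textbf{The role of doubling.} For a right-continuous dimension function, the formula holds in all complete spaces if and only if the function is doubling at zero (Theorem \ref{thm:doubling}). In doubling metric spaces it holds for every such function. The uniformity in the hypothesis cannot be relaxed at any rate (Theorem \ref{thm:rate}).
\item \textbf{Large intersections in complete separable spaces.} We prove a version of Falconer's theorem \cite{Fa} that needs no reference measure, dyadic cubes or compactness (Theorem \ref{thm:lip}).
\item \textbf{Mass transference for arbitrary measures.} Daviaud \cite{Da} proved a dimension bound for limsup sets of open sets under an arbitrary measure. We prove the corresponding statement for Hausdorff contents and measures with a prescribed gauge (Theorem \ref{thm:mtp}).
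\end{enumerate}

Our notation follows \cite{EB}. Open and closed balls are written $B(x,r)$ and $\clB(x,r)$. A ball always carries its center and its radius $\rad(B)$, and $tB$ is the concentric ball of the same kind with $t$ times the radius. For $A\subset X$ we put
\[
\cB|^A:=\{B\in\cB:B\subset A\},\qquad \cB|^A_r:=(\cB|^A)|_r,\qquad t\cB:=\{tB:B\in\cB\}.
\]
A \emph{gauge} $\xi$ assigns a number $\xi(B(x,r))=\xi(\clB(x,r))\in(0,\infty)$ to each center and radius. The associated content and measure are
\[
\cH^\xi_R(A):=\inf\sum_{c\in\cC}\xi(c),\qquad \cH^\xi(A):=\lim_{R\to0}\cH^\xi_R(A),
\]
where $\cC$ runs over the countable covers of $A$ by open balls of radius less than $R$. A \emph{dimension function} is a non-decreasing function $f:(0,\infty)\to(0,\infty)$. We identify it with the gauge $f(\rad(B))$.

As in \cite{EB}, a gauge is \emph{$D$-doubling} if $D^{-1}\xi(B)\le\xi(B')\le D\xi(B)$ for all open balls $B\subset B'$ with $\rad(B)\le\rad(B')\le2\rad(B)$. We need less. Call $\xi$ \emph{weakly doubling} if the following hold for every bounded set $A\subset X$.
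\begin{itemize}
\item[(W1)] For all $0<a<b<\infty$, the infimum of $\xi$ over the balls that meet $A$ and have radius in $[a,b]$ is positive.
\item[(W2)] There are $K,\rho>0$ such that, if $\clB(x,r)$ meets $A$ and $r<\rho$, then $B(x,16r)$ can be covered by open balls of radius at most $16r$ whose gauges add up to at most $K\xi(B(x,r))$.
\end{itemize}
Doubling gauges are weakly doubling, and so is \emph{every} dimension function on a doubling metric space; see Lemma \ref{lem:examples}. A gauge is \emph{right-continuous} if $r\mapsto\xi(B(x,r))$ is right-continuous for each $x$. Examples are $r^s$ and the codimension one gauge $\mu(\clB(x,r))/r$.

The hypothesis of \cite{EB} is that, for some $\Delta>0$,
\begin{equation}\label{eq:hyp}
\cH^\xi_{r_0}\Big(\bigcup\cB|_r^{\clB_0}\Big)\ge\Delta\,\xi(\clB_0)
\qquad\text{for all }\clB_0=\clB(x_0,r_0)\in\cB\text{ and }0<r\le r_0 .
\end{equation}
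For $D$-doubling $\xi$, the main theorem of that paper gives the lower bound $\beta\Delta\xi(\clB_0)$ for the content of $\limsup\,(1+\delta)(\cB|^{\clB_0})$. The constant $\beta=\beta(\delta,D)$ obtained there degenerates as $\delta\to0$. A variant in \cite{EB} avoids inflation by assuming \eqref{eq:hyp} with the small balls confined to $\frac12\clB_0$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a complete metric space, and let $\xi$ be a weakly doubling, right-continuous gauge. Suppose that a collection $\cB$ of closed balls satisfies \eqref{eq:hyp} for some $\Delta>0$. Then, for every bounded set $A\subset X$ and every $R\in(0,\infty)$,
\begin{equation}\label{eq:identity}
\cH^\xi_R\big(\limsup\cB|^A\big)=\lim_{r\to0}\cH^\xi_R\Big(\bigcup\cB|^A_r\Big).
\end{equation}
In particular, for every $\clB_0=\clB(x_0,r_0)\in\cB$,
\begin{equation}\label{eq:conclusion}
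\cH^\xi_{r_0}\big(\limsup\cB|^{\clB_0}\big)\ge\Delta\,\xi(\clB_0).
\end{equation}
\end{theorem}

Since \eqref{eq:conclusion} trivially implies \eqref{eq:hyp}, the two are equivalent with the same constant. Note that $\Delta$ does not appear in \eqref{eq:identity}. Letting $R\to0$ there gives a formula for the Hausdorff measure of the limsup set.

In \cite{EB} the gauge need not be right-continuous, and covers may contain balls of radius exactly $R$. Write $\tH^\xi_R$ for the content defined by such covers. Then $\tH^\xi_R\le\cH^\xi_R$, so the hypothesis as stated in \cite{EB} implies \eqref{eq:hyp}. In exactly that setting we obtain the following.

\begin{corollary}\label{cor:EB}
Let $X$ be complete, let $\xi$ be any $D$-doubling gauge, and let $\cB$ satisfy \eqref{eq:hyp} with $\Delta\in(0,1]$. Then
\[
\tH^\xi_{r_0}\big(\limsup\cB|^{\clB_0}\big)\ge\beta\Delta\,\xi(\clB_0)\qquad\text{for all }\clB_0=\clB(x_0,r_0)\in\cB,
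\]
with $\beta=D^{-4}$. If $\xi$ is a right-continuous dimension function, this holds with $\beta=1$.
\end{corollary}

One may hope that Theorem \ref{thm:main} holds for all dimension functions in all complete spaces. It does not, and the obstruction is precisely the failure of doubling.

\begin{theorem}\label{thm:doubling}
Let $f$ be a dimension function with $\limsup_{r\to0}f(2r)/f(r)=\infty$. There are a compact metric space $X$ and a non-empty collection $\cB$ of closed balls in $X$ such that
\[
\cH^f_\infty\Big(\bigcup\cB|^{\clB_0}_r\Big)\ge f(\rad(\clB_0))\qquad\text{for all }\clB_0\in\cB\text{ and }r>0,
\]
while $\cH^f(\limsup\lambda\cB)=0$ for every $\lambda\ge1$.

Consequently, for a right-continuous dimension function $f$, the implication from \eqref{eq:hyp} to \eqref{eq:identity} holds in all complete metric spaces if and only if $\limsup_{r\to0}f(2r)/f(r)<\infty$.
\end{theorem}

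Thus doubling of either the dimension function or the space suffices, and one cannot dispense with both. The same alternative appears in Howroyd's work on subsets of finite measure \cite{Ho}. For gauges that also depend on the center, we only claim that weak doubling is sufficient.

Next, the constant $\Delta$ cannot be replaced by a function of the radius that tends to zero, however slowly.

\begin{theorem}\label{thm:rate}
Let $f(r)=r$, and let $\omega:(0,\infty)\to(0,1]$ satisfy $\lim_{r\to0}\omega(r)=0$. There are a compact metric space $X$ and a non-empty collection $\cB$ of closed balls in $X$ such that
\[
\cH^f_\infty\Big(\bigcup\cB|^{\clB_0}_r\Big)\ge\omega(r_0)f(r_0)\qquad\text{for all }\clB_0=\clB(x_0,r_0)\in\cB\text{ and }r>0,
\]
while $\cH^f(\limsup\lambda\cB)=0$ for every $\lambda\ge1$.
\end{theorem}

\begin{remark}
The remaining assumptions of Theorem \ref{thm:main} are needed too. With $\xi\equiv1$, the intervals $(0,1/n)$ show that the balls must be closed and that the space must be complete; compare the examples in \cite{EB}.

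For right-continuity, take $X=\R^2$, with $f=1$ on $(0,1]$ and $f=2$ on $(1,\infty)$. Let $\cB$ consist of all closed discs inside the open unit disc $U$, together with a sequence of disjoint closed discs centered on $\partial U$, with radii less than $1$ and tending to zero. Then \eqref{eq:hyp} holds with $\Delta=1$, and $\limsup\cB=U$ has $\cH^f_2(U)=1$. Each set $\bigcup\cB|_r$ strictly contains $U$, so it has $\cH^f_2$-content at least $2$. For discontinuous gauges, \eqref{eq:identity} still holds up to the size of the jumps; see \eqref{eq:kappa}.
\end{remark}

We end the introduction with the idea of the proof. As in \cite{EB}, we fix a family $\cC$ of open balls whose total gauge is too small, and look for a point of the limsup set that it misses. The proof in \cite{EB} has two cases. In the first, there is a nested sequence of balls of $\cB$, each poorly covered by $\cC$. In the second there is none, and the point is found in an intersection of finite unions of inflated balls.

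Our observation is that the second case can be avoided altogether. Split $\cC$ into a finite head and a tail of very small total gauge. Tiny balls that meet the head lie in a slight enlargement of it, which costs almost nothing extra. Tiny balls that miss the head can only be well covered by the tail, and a covering argument shows that their union has very small content. So some ball is left over, and it is \emph{as poorly covered as we please}. This freedom allows the step to be repeated indefinitely with no loss.

\section{Applications of the main theorem}

The first application follows from a version of Theorem \ref{thm:main} with several collections of balls. The second uses the same method of selecting balls, with a measure in place of the content.

\subsection{Sets with large intersection}

Falconer \cite{Fa} introduced classes of $G_\delta$ subsets of $\R^d$ that are defined by content bounds and are closed under countable intersections. Bugeaud \cite{Bu} and Durand \cite{Du} treated general dimension functions, and Negreira and Sequeira \cite{NS} treated spaces with a doubling measure by means of dyadic cubes. The result closest to ours is due to He \cite[Theorem 2.4]{He}. It concerns a compact space with an Ahlfors regular measure, and a dimension function $f$ whose ratio to the gauge of that measure is monotone and does not tend to zero. He shows that the $G_\delta$ sets $F$ with $\cH^f_\infty(F\cap B)\gtrsim\cH^f_\infty(B)$ for all balls have full $\cH^f$-measure and are closed under countable intersections. The lack of a theory in general metric spaces is pointed out in \cite{EB}.

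Let $\Omega\subset X$ be open. We call $F\subset X$ \emph{thick in $\Omega$} if there are $\theta,\rho>0$ such that
\[
\cH^\xi_r(F\cap B)\ge\theta\min\{\xi(B),\cH^\xi_r(B)\}
\]
for every open ball $B\subset\Omega$ of radius $r<\rho$. For a dimension function $f$, the minimum on the right is just $\cH^f_\infty(B)$.

\begin{theorem}\label{thm:lip}
Let $X$ be a complete separable metric space, and let $\xi$ be a weakly doubling, right-continuous gauge. Let $F_1,F_2,\dots$ be $G_\delta$ sets that are thick in $\Omega$, each with its own constants, and put $F=\bigcap_kF_k$. Then
\[
\cH^\xi_R(F\cap V)=\cH^\xi_R(V)
\]
for every bounded open set $V\subset\Omega$ and every $R\in(0,\infty)$. In particular, $F$ is thick in $\Omega$ with $\theta=1$, and $\cH^\xi(F\cap V)=\cH^\xi(V)$ for every open $V\subset\Omega$.
\end{theorem}

For a single set, the theorem says that any lower density bound improves itself to full content. This is akin to the instability of Hausdorff content in $\R^d$; see \cite{Fe,MO}. The limsup sets produced by the general mass transference principle and by the theorem on random limsup sets in \cite{EB} are thick $G_\delta$ sets. Hence, for separable spaces and right-continuous gauges, they have full content and the large intersection property.

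\subsection{Mass Transference Principle}

The Mass Transference Principle of Beresnevich and Velani \cite{BV} turns a full measure statement for a limsup set of balls $B_n$ into a Hausdorff measure statement for smaller balls. Koivusalo and Rams \cite{KR} replaced the smaller balls by open sets $U_n\subset B_n$ and obtained a dimension bound. Hausdorff measure versions were proved by Zhong \cite{Zh} and He \cite{He} for Ahlfors regular reference measures, and a content version for doubling gauges is in \cite{EB}.

For arbitrary measures we use two notions from the work of Daviaud \cite{Da}. Let $\mu$ be a finite Borel measure on $X$. The \emph{essential content} of a set $A$ is
\[
\cH^{f,\mu}_R(A):=\inf\{\cH^f_R(A\setminus Z):Z\text{ Borel},\ \mu(Z)=0\}.
\]
A sequence $(B_n)$ of closed balls with radii tending to zero is \emph{$\mu$-asymptotically covering} if there is $a>0$ with the following property. For every open set $W$ and every $M$, there are finitely many disjoint balls $B_n\subset W$, with $n\ge M$, whose total measure is at least $a\mu(W)$. In $\R^d$ this holds whenever $\limsup_n vB_n$ has full measure for some $v<1$, and for doubling measures one may take $v=1$; see \cite[Lemma 2.1]{Da} and \cite[Lemma 5]{BV}.

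\begin{theorem}\label{thm:mtp}
Let $X$ be a complete metric space, $\mu$ a finite Borel measure on $X$, and $f$ a right-continuous dimension function that is weakly doubling on $X$. Let $(B_n)$ be $\mu$-asymptotically covering, and let $U_n\subset\frac12B_n$ be open sets. If $X=\R^d$, with any norm, it suffices that $U_n\subset B_n$. Suppose that, for some $\Delta>0$,
\[
\cH^{f,\mu}_\infty(U_n)\ge\Delta\,\mu(B_n)\qquad\text{for all }n.
\]
Then, for every bounded open set $V$ and every $R\in(0,\infty]$,
\begin{equation}\label{eq:mtp-content}
\cH^f_R\Big(V\cap\limsup_{n\to\infty}U_n\Big)\ge\cH^{f,\mu}_R(V).
\end{equation}
Moreover,
\begin{equation}\label{eq:mtp-measure}
\cH^f\Big(V\cap\limsup_{n\to\infty}U_n\Big)\ge\inf\{\cH^f(V\setminus Z):Z\text{ Borel},\ \mu(Z)=0\},
\end{equation}
and the right-hand side is positive whenever $\mu(V)>0$.
\end{theorem}

In $\R^d$, the theorem places no restriction on $\mu$ and no growth restriction on $f$. For $f(r)=r^s$, \cite[Theorem 2.2]{Da} bounds the dimension of $\limsup_nU_n$ below by the minimum of $s$ and the lower Hausdorff dimension of $\mu$, and gives positive measure for an auxiliary gauge. Theorem \ref{thm:mtp} gives positive measure for $f$ itself. The measure is infinite unless $\mu|_V$ is carried by a set of finite $\cH^f$-measure.

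To recover the main case of \cite{BV}, suppose that $f(r)\to0$ and that $f(r)/r^d$ increases to infinity as $r\downarrow0$. Let $\mu$ be Lebesgue measure on a ball $V$. Take $U_n=B(x_n,r_n)$ and $B_n=\clB(x_n,f(r_n)^{1/d})$, keeping the indices with $U_n\subset B_n\subset V$. Comparing volumes gives $\cH^{f,\mu}_\infty(U_n)\ge f(r_n)$, and the right-hand side of \eqref{eq:mtp-measure} is infinite.

\section{Preliminaries}

Each $\cH^\xi_R$ is monotone and countably subadditive, and $\cH^\xi$ is a Borel measure. For a countable collection $\cC$ of open balls and a set $E$, we write
\[
\xi(\cC):=\sum_{c\in\cC}\xi(c),\qquad \cC_E:=\{c\in\cC:c\cap E\ne\emptyset\}.
\]
For a collection $\cF$ of closed balls, we abbreviate
\[
\cM_R(\cF):=\lim_{r\to0}\cH^\xi_R\Big(\bigcup\cF|_r\Big)=\inf_{r>0}\cH^\xi_R\Big(\bigcup\cF|_r\Big).
\]
We say that $\xi$ has \emph{jumps at most $\kappa$}, where $\kappa\ge1$, if $\limsup_{t\downarrow1}\xi(tB)\le\kappa\xi(B)$ for every ball $B$. One can take $\kappa=1$ for a right-continuous gauge and $\kappa=D$ for a $D$-doubling gauge.

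\subsection{Weakly doubling gauges}

Recall that a metric space is \emph{doubling} if, for some $N$, every open ball can be covered by $N$ open balls of half its radius.

\begin{lemma}\label{lem:examples}
The following gauges are weakly doubling:
\begin{enumerate}
\item a $D$-doubling gauge on any metric space;
\item a dimension function with $\limsup_{r\to0}f(2r)/f(r)<\infty$ on any metric space;
\item any dimension function on a doubling metric space.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (1) and (2), property (W2) follows by covering $B(x,16r)$ by itself. In case (3), cover it by $N^4$ balls of radius $r$. Property (W1) is clear for dimension functions.

It remains to prove (W1) in case (1). Let $A\subset B(o,L)$, and suppose that $\clB(x,r)$ meets $A$, with $a\le r\le b$. Fix $k,l\in\mathbb N$ with $2^ka\ge L+b$ and $2^l\ge2^{k+1}b/a$. Then $B(x,2^kr)\subset B(o,2^{k+1}r)$, so
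\[
\xi(B(x,r))\ge D^{-k-1}\xi(B(o,2^{k+1}r))\ge D^{-k-l-1}\xi(B(o,a)).\qedhere
\]
\end{proof}

\subsection{Covering lemmas}

We use the basic covering theorem, which holds in every metric space; see \cite[Theorem 1.2]{Hei}.

\begin{lemma}\label{lem:5r}
Every collection $\cF$ of balls with bounded radii has a disjoint subcollection $\cF'$ with $\bigcup\cF\subset\bigcup5\cF'$.
\end{lemma}

The next lemma is the heart of the paper. The point is that $\epsilon$ is arbitrary, however narrow the gap in \eqref{eq:gap} may be.

\begin{lemma}\label{lem:select}
Let $\xi$ be a weakly doubling gauge with jumps at most $\kappa$, and let $R\in(0,\infty)$. Let $\cF$ be a collection of closed balls with bounded union. Let $\cC$ be a countable collection of open balls of radius less than $R$ such that
\begin{equation}\label{eq:gap}
\kappa\,\xi(\cC)<\cM_R(\cF).
\end{equation}
Then, for all $\epsilon,r>0$ and every finite $\cC'\subset\cC$, there is a ball $B\in\cF|_r$ such that
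\begin{itemize}
\item[(a)] $B$ meets no ball of $\cC'$;
\item[(b)] $\rad(c)<\rad(B)$ for every $c\in\cC_B$;
\item[(c)] $\xi(\cC_B)<\epsilon\,\xi(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $A=\bigcup\cF$. We may discard the balls of $\cC$ that miss $A$. Take $K$ and $\rho$ from (W2), and decrease $\rho$ so that $16\rho<R$. Then
\begin{equation}\label{eq:W2}
\cH^\xi_R(B(x,16u))\le K\xi(B(x,u))\qquad\text{if }u<\rho\text{ and }\clB(x,u)\text{ meets }A.
\end{equation}
Choose $\eta>0$ with $\kappa\xi(\cC)+2\eta<\cM_R(\cF)$.

Since $\xi(\cC)<\infty$, property (W1) shows that only finitely many balls of $\cC$ have radius at least $\rho$. Choose a finite set $\cC''\subset\cC$ that contains these balls and $\cC'$, and is so large that the tail $\cT=\cC\setminus\cC''$ satisfies
\begin{equation}\label{eq:tail}
K(1+\epsilon^{-1})\,\xi(\cT)\le\eta .
\end{equation}
As $\cC''$ is finite, there is $t>1$ such that $t\rad(c)<R$ for all $c\in\cC''$, and
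\[
\sum_{c\in\cC''}\xi(tc)\le\kappa\xi(\cC)+\eta .
\]
Finally, choose $0<s<\min\{r,\rho\}$ so that $2s\le(t-1)\rad(c)$ for all $c\in\cC''$.

Suppose that no ball of $\cF|_s$ satisfies (a)--(c). We sort the balls of $\cF|_s$ into three classes and estimate the content of the union of each.

\medskip
\noindent\textbf{Balls meeting the head:} Let $\cF^1$ consist of the balls $B\in\cF|_s$ that meet some $c\in\cC''$. By the choice of $s$, such a ball lies in $tc$. Therefore
\[
\cH^\xi_R\Big(\bigcup\cF^1\Big)\le\kappa\xi(\cC)+\eta .
\]

\noindent\textbf{Balls meeting a larger ball of the tail:} Let $\cF^2$ consist of the balls $B\in\cF|_s$ that meet some $c\in\cT$ with $\rad(c)\ge\rad(B)$. Such a ball lies in $3c\subset16c$. By \eqref{eq:W2},
\[
\cH^\xi_R\Big(\bigcup\cF^2\Big)\le K\xi(\cT).
\]

\noindent\textbf{Heavy balls:} Let $\cF^3$ consist of the remaining balls of $\cF|_s$. Each $B\in\cF^3$ satisfies (a) and (b), so it violates (c). Thus $\cC_B\subset\cT$ and $\xi(\cC_B)\ge\epsilon\xi(B)$.

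Lemma \ref{lem:5r}, applied to $2\cF^3$, gives balls $B_i\in\cF^3$ such that the balls $2B_i$ are disjoint and $\bigcup\cF^3\subset\bigcup_i10B_i$. By (b), the center of each $c\in\cC_{B_i}$ lies in $2B_i$. Hence the collections $\cC_{B_i}$ are pairwise disjoint. They are also non-empty, so there are only countably many $B_i$. By \eqref{eq:W2},
\[
\cH^\xi_R\Big(\bigcup\cF^3\Big)\le K\sum_i\xi(B_i)\le\frac K\epsilon\sum_i\xi(\cC_{B_i})\le\frac K\epsilon\,\xi(\cT).
\]

Adding the three estimates and using \eqref{eq:tail}, we get
\[
\cM_R(\cF)\le\cH^\xi_R\Big(\bigcup\cF|_s\Big)\le\kappa\xi(\cC)+2\eta .
\]
This contradicts the choice of $\eta$.
\end{proof}

\section{Proofs of main results}

We first prove a version of Theorem \ref{thm:main} in which both the collection and the constant may change from one generation to the next.

\begin{theorem}\label{thm:levels}
Let $X$ be a complete metric space, and let $\xi$ be a weakly doubling gauge with jumps at most $\kappa$. Let $\cF_0,\cF_1,\dots$ be collections of closed balls, with $\bigcup\cF_0$ bounded. Suppose that there are numbers $\Delta_n>0$ such that
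\begin{equation}\label{eq:levels}
\cM_{\rad(B)}\big(\cF_{n+1}|^B\big)\ge\Delta_n\,\xi(B)\qquad\text{for all }n\ge0\text{ and }B\in\cF_n .
\end{equation}
Let $L$ be the union of the sets $\bigcap_nB_n$ over all chains $B_0\supset B_1\supset\cdots$ with $B_n\in\cF_n|_{2^{-n}}$. Then
\[
\kappa\,\cH^\xi_R(L)\ge\cM_R(\cF_0)\qquad\text{for every }R\in(0,\infty).
\]
\end{theorem}

The numbers $\Delta_n$ may tend to zero arbitrarily fast. This does not conflict with Theorem \ref{thm:rate}, because they depend on the generation and not on the radius. Let us first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\cF_n=\cB|^A$ and $\Delta_n=\Delta$ for all $n$. If $B\in\cB|^A$, then $(\cB|^A)|^B=\cB|^B$, so \eqref{eq:hyp} gives \eqref{eq:levels}. We also have $L\subset\limsup\cB|^A\subset\bigcup\cB|^A_r$ for every $r>0$. Hence, for any weakly doubling gauge with jumps at most $\kappa$,
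\begin{equation}\label{eq:kappa}
\kappa^{-1}\cM_R(\cB|^A)\le\cH^\xi_R\big(\limsup\cB|^A\big)\le\cM_R(\cB|^A).
\end{equation}
With $\kappa=1$ this is \eqref{eq:identity}. The choice $A=\clB_0$, $R=r_0$ gives \eqref{eq:conclusion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EB}]
Let $\cC$ be a cover of $\limsup\cB|^{\clB_0}$ by open balls of radius at most $r_0$, each of which meets $\clB_0$. If all the radii are less than $r_0$, then Lemma \ref{lem:examples} and \eqref{eq:kappa} give $\xi(\cC)\ge\kappa^{-1}\Delta\xi(\clB_0)$. Here $\kappa=D$ in general, and $\kappa=1$ in the right-continuous case.

Otherwise, $\cC$ contains a ball $c=B(y,r_0)$ with $d(y,x_0)<2r_0$. Then $B(x_0,2r_0)\subset B(y,4r_0)$, and
\[
\xi(c)\ge D^{-2}\xi(B(y,4r_0))\ge D^{-3}\xi(B(x_0,2r_0))\ge D^{-4}\xi(\clB_0).
\]
For a dimension function we have $\xi(c)=\xi(\clB_0)$. Since $\Delta\le1$, both claims follow.
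\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
Let $\cC=\{c_1,c_2,\dots\}$ be a countable collection of open balls of radius less than $R$ with $\kappa\xi(\cC)<\cM_R(\cF_0)$. It suffices to find a point of $L$ outside $\bigcup\cC$. We construct balls $B_0\supset B_1\supset\cdots$ with the following properties.
\begin{itemize}
\item[P1] $B_n\in\cF_n|_{2^{-n}}$.
\item[P2] $B_n$ misses $c_j$ for every $j\le n$.
\item[P3] Every ball of $\cC_{B_n}$ has radius less than $\rad(B_n)$, and $\kappa\xi(\cC_{B_n})<\Delta_n\xi(B_n)$.
\end{itemize}

Lemma \ref{lem:select}, applied to $\cF_0$ and $\cC$ with $\epsilon=\Delta_0/\kappa$ and $r=1$, gives $B_0$. Suppose that $B_n$ has been found. By P3 and \eqref{eq:levels},
\[
\kappa\,\xi(\cC_{B_n})<\cM_{\rad(B_n)}\big(\cF_{n+1}|^{B_n}\big).
\]
So we may apply Lemma \ref{lem:select} to the collections $\cF_{n+1}|^{B_n}$ and $\cC_{B_n}$, with $\rad(B_n)$ in place of $R$ and with
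\[
\epsilon=\Delta_{n+1}/\kappa,\qquad r=2^{-n-1},\qquad \cC'=\cC_{B_n}\cap\{c_j:j\le n+1\}.
\]
Call the resulting ball $B_{n+1}$. It lies in $B_n$, so every ball of $\cC$ that meets it belongs to $\cC_{B_n}$. Therefore (a)--(c) give P1--P3 for $n+1$.

By completeness, the closed balls $B_n$ have a common point. It lies in $L$ by P1, and in no $c_j$ by P2.
\end{proof}

\begin{remark}
The shape of the members of $\cF_n$ plays no role. Lemma \ref{lem:select} and Theorem \ref{thm:levels} hold for collections of non-empty closed sets $E$, each equipped with a closed ball $B_E\supset E$, if $\rad(E)$ and $\xi(E)$ are read as $\rad(B_E)$ and $\xi(B_E)$. The only change in the proofs is that Lemma \ref{lem:5r} is applied to the balls $2B_E$.
\end{remark}

\subsection{Sharpness}

One construction proves both Theorem \ref{thm:doubling} and Theorem \ref{thm:rate}. Like the example of Davies and Rogers \cite{DR}, it is a product of finite metric spaces built from graphs. At each scale, many balls share a common core and have separate petals. The petals make the union of the balls expensive to cover, but only the cores contribute to the limsup set.

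\medskip
\noindent\textbf{The space:} Fix a dimension function $f$, and radii $r_1>r_2>\cdots$ such that $\ell_k:=(k+3)r_k$ satisfies
\begin{equation}\label{eq:scales}
\ell_{k+1}<r_k\qquad\text{for all }k\ge1 .
\end{equation}
Put $n_k=\lceil f(2r_k)/f(2r_{k+1})\rceil$, and fix integers $1\le q_k\le n_k$. Let $A_k$ be the disjoint union of a core $Q_k$ with $q_k$ points, centers $Z_k=\{z_1,\dots,z_{n_k}\}$, petals $P_k=\{p_1,\dots,p_{n_k}\}$, and a further set $Y_k$ with $n_k$ points.

Join each $z_i$ by an edge to $p_i$ and to every point of $Q_k$. On $Q_k\cup Z_k\cup P_k$, let $d_k$ be $r_k$ times the graph distance. This set has diameter at most $4r_k\le\ell_k$. Place each point of $Y_k$ at distance $\ell_k$ from all other points of $A_k$. Then $d_k$ is a metric on $A_k$. Distinct points of $Q_k$ are $2r_k$ apart, while distinct points of $P_k$, or of $Y_k$, are at least $4r_k$ apart. The space
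\[
X=\prod_{k\ge1}A_k,\qquad d(x,y)=\sup_kd_k(x_k,y_k),
\]
is compact, since $\ell_k\to0$. By \eqref{eq:scales}, for $r_k\le t<\ell_k$ we have
\begin{equation}\label{eq:balls}
\clB(x,t)=\{y\in X:y_j=x_j\text{ for }j<k,\ d_k(x_k,y_k)\le t\}.
\end{equation}

Let $\cB_k$ consist of the balls $\clB(x,r_k)$ with $x_j\in Q_j\cup Y_j$ for all $j<k$ and $x_k\in Z_k$. If $x_k=z_i$, the condition on the $k$th coordinate in this ball is $y_k\in Q_k\cup\{z_i,p_i\}$. Put $\cB=\bigcup_k\cB_k$.

\begin{lemma}\label{lem:lower}
For every $B\in\cB_k$ and $r>0$,
\[
\cH^f_\infty\Big(\bigcup\cB|^B_r\Big)\ge\min\{f(r_k),\,q_kf(2r_{k+1})\}.
\]
\end{lemma}

\begin{proof}
Let $x$ be the center of $B$, and choose $m>k$ with $r_m\le r$. Set
\[
S=\{x_1\}\times\dots\times\{x_{k-1}\}\times Q_k\times\prod_{j>k}S_j,
\]
where $S_m=P_m$ and $S_j=Y_j$ for $j\ne m$. Let $y\in S$, with $y_m=p_i$. Replacing $y_m$ by $z_i$ gives the center of a ball of $\cB_m$ that contains $y$. By \eqref{eq:balls}, that ball lies in $B$. Hence $S\subset\bigcup\cB|^B_r$.

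Let $\sigma$ be the product of the uniform probability measures on the factors of $S$. Consider an open ball $c$ of radius $u<r_k$, and let $j\ge k$ be such that $2r_{j+1}<u\le2r_j$. Any two points of $c$ are at distance less than $\min\{2r_k,4r_j\}$. So all points of $c\cap S$ have the same first $j$ coordinates, and
\[
\sigma(c\cap S)\le\frac1{q_kn_{k+1}\cdots n_j}\le\frac{f(2r_{j+1})}{q_kf(2r_{k+1})}\le\frac{f(u)}{q_kf(2r_{k+1})}.
\]
Thus a cover of $S$ by balls of radius less than $r_k$ has total gauge at least $q_kf(2r_{k+1})$. Any other cover has total gauge at least $f(r_k)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\frac{4^k}{f(2r_k)}\min\big\{f(\tfrac32r_k),\,q_kf(2\ell_{k+1})\big\}<\infty .
\end{equation}
Then $\cH^f(\limsup\lambda\cB)=0$ for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
Let $T_k$ be the set of $y\in X$ with $y_j\in Q_j\cup Y_j$ for all $j<k$ and $y_k\in Q_k$. Suppose that $y\in\limsup\lambda\cB$. Then $y\in\bigcup\lambda\cB_k$ for infinitely many $k$ with $k+3>\lambda$. For each such $k$, formula \eqref{eq:balls} shows that $y_j\in Q_j\cup Y_j$ for $j<k$, and that $y_k\notin Y_k$. It follows that $y_j\in Q_j\cup Y_j$ for every $j$, and hence that $y_k\in Q_k$ for each of these $k$. Therefore
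\[
\limsup\lambda\cB\subset\bigcup_{k\ge m}T_k\qquad\text{for every }m.
\]

The number of choices for the first $k-1$ coordinates of a point of $T_k$ is
\[
\prod_{j<k}(q_j+n_j)\le\prod_{j<k}\frac{4f(2r_j)}{f(2r_{j+1})}=\frac{4^{k-1}f(2r_1)}{f(2r_k)}.
\]
For each choice, the corresponding part of $T_k$ lies in a ball of $\cB_k$, and so in one open ball of radius $\frac32r_k$. By fixing the $k$th coordinate as well, we can instead cover it by $q_k$ open balls of radius $2\ell_{k+1}$. So $\bigcup_{k\ge m}T_k$ has a cover whose total gauge is at most $f(2r_1)$ times the tail of the series \eqref{eq:sum}. Both this tail and the radii used tend to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Since $(4/3)^3>2$, the assumption gives $\limsup_{t\to0}f(\frac43t)/f(t)=\infty$. We can therefore choose radii that satisfy \eqref{eq:scales} and $f(\frac32r_k)\le8^{-k}f(2r_k)$. Take $q_k=n_k$. Then $q_kf(2r_{k+1})\ge f(2r_k)\ge f(r_k)$, so Lemma \ref{lem:lower} gives the lower bound. The $k$th term of \eqref{eq:sum} is at most $2^{-k}$, so Lemma \ref{lem:upper} applies.

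In this example \eqref{eq:hyp} holds and \eqref{eq:identity} fails. The other direction of the final assertion follows from Theorem \ref{thm:main} and Lemma \ref{lem:examples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Choose radii with $\omega(r_k)\le8^{-k}$ and $r_{k+1}\le8^{-k}r_k$. Then \eqref{eq:scales} holds. Put $q_k=\lceil8^{-k}r_k/r_{k+1}\rceil$, so that $q_k\le n_k$ and
\[
8^{-k}r_k\le q_kr_{k+1}\le2\cdot8^{-k}r_k .
\]
The lower bound in Lemma \ref{lem:lower} is at least $8^{-k}r_k\ge\omega(r_k)r_k$. The $k$th term of \eqref{eq:sum} is at most $2(k+4)2^{-k}$, so Lemma \ref{lem:upper} applies.
\end{proof}

\section{Applications: Sets with large intersection}

The content of a ball can be much smaller than its gauge, so we have to choose the balls to which Theorem \ref{thm:levels} is applied. Call an open ball $B$ \emph{fat} if $\cH^\xi_{\rad(B)}(B)\ge\frac12\xi(B)$. The next lemma is the classical argument for upper densities of Hausdorff measures.

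\begin{lemma}\label{lem:fat}
Let $\xi$ be any gauge on a separable metric space $X$. Let $N$ be the set of points that do not lie in fat balls of arbitrarily small radius. Then $\cH^\xi(N)=0$.
\end{lemma}

\begin{proof}
We have $N=\bigcup_kN_k$, where $N_k$ is the set of points that lie in no fat ball of radius less than $1/k$. Fix $\delta\le1/k$ and $x\in X$, and put $S=N_k\cap B(x,\delta/2)$. Then $\cH^\xi_\delta(S)<\infty$.

Let $\cC$ be a cover of $S$ by open balls of radius less than $\delta$, each meeting $S$. None of these balls is fat, so
\[
\cH^\xi_\delta(S)\le\sum_{c\in\cC}\cH^\xi_{\rad(c)}(c)\le\tfrac12\xi(\cC).
\]
Taking the infimum over $\cC$ gives $\cH^\xi_\delta(S)\le\frac12\cH^\xi_\delta(S)$, and thus $\cH^\xi_\delta(S)=0$. By separability, $\cH^\xi_\delta(N_k)=0$. Now let $\delta\to0$ and take the union over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
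Write $F=\bigcap_{n\ge1}U_n$, where each $U_n$ is open and contains one of the sets $F_k$. Then $U_n$ is thick in $\Omega$, with constants $\theta_n$ and $\rho_n$. Put $U_0=X$, and fix a bounded open set $V\subset\Omega$. For $n\ge0$, let
\[
\cF_n=\{\clB(x,r)\subset V\cap U_n:\ r<\rho_{n+1}\text{ and }B(x,r)\text{ is fat}\}.
\]
If $W\subset V$ is open and $s>0$, then $\bigcup\cF_n|^W_s$ contains $(W\cap U_n)\setminus N$. By Lemma \ref{lem:fat},
\begin{equation}\label{eq:fill}
\cM_R(\cF_n|^W)\ge\cH^\xi_R(W\cap U_n)\qquad\text{for all }R\in(0,\infty).
\end{equation}

Let $\clB=\clB(x,r)\in\cF_n$ and $B=B(x,r)$. We use \eqref{eq:fill} with $W=B$, then the thickness of $U_{n+1}$, and then the fatness of $B$:
\[
\cM_r\big(\cF_{n+1}|^{\clB}\big)\ge\cH^\xi_r(B\cap U_{n+1})\ge\theta_{n+1}\min\{\xi(B),\cH^\xi_r(B)\}\ge\tfrac12\theta_{n+1}\xi(B).
\]
So Theorem \ref{thm:levels} applies, with $\kappa=1$ and $\Delta_n=\theta_{n+1}/2$. The set $L$ that it provides lies in $F\cap V$. Using \eqref{eq:fill} with $n=0$ and $W=V$, we get
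\[
\cH^\xi_R(F\cap V)\ge\cM_R(\cF_0)\ge\cH^\xi_R(V).
\]
The reverse inequality is trivial. Taking $V$ to be a ball shows that $F$ is thick with $\theta=1$. For the statement about $\cH^\xi$, let $R\to0$ and exhaust a general open set by bounded ones.
\end{proof}

\section{Applications: Mass Transference Principle}

Assume the hypotheses of Theorem \ref{thm:mtp}, and write $\xi(B)=f(\rad(B))$. Fix a bounded open set $V$ and $R\in(0,\infty]$. Let $\cC=\{c_1,c_2,\dots\}$ be a countable collection of open balls of radius less than $R$, with $\xi(\cC)<\infty$. Call an open set $W\subset V$ \emph{poorly covered} if
\[
\xi(\cC_W)<\cH^{f,\mu}_R(W).
\]
The following lemma takes the place of Lemma \ref{lem:select}.

\begin{lemma}\label{lem:mtp}
Let $W\subset V$ be poorly covered, and let $M\in\mathbb N$. There is $n\ge M$ such that $B_n\subset W$, the ball $B_n$ misses $c_j$ for all $j\le M$, and $U_n$ is poorly covered.
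\end{lemma}

\begin{proof}
Let $J=\{j:c_j\cap W\ne\emptyset\}$, and let $\overline c_j$ be the closed ball with the same center and radius as $c_j$. By right-continuity, $\cH^f_R(\overline c_j)\le\xi(c_j)$. Since $\xi(\cC)<\infty$ and $f$ is non-decreasing, only finitely many $c_j$ have radius above any given positive number. So (W2) gives a constant $K$ with $\cH^f_R(16c_j)\le K\xi(c_j)$ for all large $j\in J$. Hence we can choose $M_0$ so large that the Borel set
\[
G=W\setminus\Big(\bigcup_{j\in J}\overline c_j\ \cup\bigcup_{j\in J,\ j>M_0}16c_j\Big)
\]
satisfies
\[
\cH^f_R(W\setminus G)\le\xi(\cC_W)+K\sum_{j>M_0}\xi(c_j)<\cH^{f,\mu}_R(W).
\]
By the definition of the essential content, $\gamma:=\mu(G)>0$.

\medskip
\noindent\textbf{Choice of disjoint balls:} Let $a$ be the constant in the asymptotic covering property. Put $Q=3^d$ if $X=\R^d$, and $Q=1$ otherwise. Choose $M_1\ge\max\{M,M_0\}$ with
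\begin{equation}\label{eq:mtp-tail}
Q\sum_{j>M_1}\xi(c_j)<\tfrac12\Delta a\gamma .
\end{equation}
By outer regularity, there is an open set $O\supset G$ with $\mu(O\setminus G)\le\frac12a\gamma$. The set
\[
W'=(W\cap O)\setminus\bigcup_{j\in J,\ j\le M_1}\overline c_j
\]
is open and contains $G$. It therefore contains finitely many disjoint balls $B_n$, with $n\ge M$, of total measure at least $a\gamma$. Those that miss $G$ lie in $O\setminus G$. So the set $I$ of indices of those that meet $G$ satisfies
\begin{equation}\label{eq:mtp-mass}
\sum_{n\in I}\mu(B_n)\ge\tfrac12a\gamma .
\end{equation}

\noindent\textbf{Bounded overlap:} Suppose that $c_j$ meets $B_n$ for some $n\in I$. Since $B_n\subset W'$, we have $j\in J$ and $j>M_1$. Moreover, $\rad(c_j)<\frac14\rad(B_n)$. Indeed, otherwise $B_n\subset9c_j$, and $B_n$ would miss $G$.

We claim that each $c_j$ meets at most $Q$ of the sets $U_n$ with $n\in I$. In the general case $U_n\subset\frac12B_n$, so if $c_j$ meets $U_n$ then $c_j\subset B_n$. This can happen for only one $n\in I$. Now let $X=\R^d$, and let $y\in c_j\cap B_n$. Contracting $B_n$ towards $y$ gives a ball of radius $\rad(c_j)$ inside $B_n\cap3c_j$. These balls are disjoint for distinct $n\in I$, so comparing volumes proves the claim.

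\medskip
Combining the claim with \eqref{eq:mtp-tail} and \eqref{eq:mtp-mass}, we get
\[
\sum_{n\in I}\xi(\cC_{U_n})\le Q\sum_{j>M_1}\xi(c_j)<\Delta\sum_{n\in I}\mu(B_n).
\]
Hence some $n\in I$ satisfies
\[
\xi(\cC_{U_n})<\Delta\mu(B_n)\le\cH^{f,\mu}_\infty(U_n)\le\cH^{f,\mu}_R(U_n).
\]
This $n$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mtp}]
Let $\cC$ be as above, with $\xi(\cC)<\cH^{f,\mu}_R(V)$. Then $V$ is poorly covered. Repeated use of Lemma \ref{lem:mtp} gives indices $n_k\ge k$ such that
\[
V\supset B_{n_1}\supset U_{n_1}\supset B_{n_2}\supset U_{n_2}\supset\cdots,
\]
and such that $B_{n_k}$ misses $c_j$ for all $j\le k$. The radii tend to zero, so by completeness the closed balls $B_{n_k}$ have a common point. This point lies in $V\cap\limsup_nU_n$ and in no $c_j$. Thus $\cC$ does not cover $V\cap\limsup_nU_n$, which proves \eqref{eq:mtp-content}.

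For \eqref{eq:mtp-measure}, we may assume that its left-hand side is a finite number $b$. By \eqref{eq:mtp-content}, there are $\mu$-null Borel sets $Z_k$ with $\cH^f_{1/k}(V\setminus Z_k)\le b+1/k$. Their union $Z$ is $\mu$-null and satisfies $\cH^f(V\setminus Z)\le b$.

Finally, if $\mu(V)>0$, then some ball $B_n\subset V$ has $\mu(B_n)>0$. For every $\mu$-null Borel set $Z$ we then have
\[
\cH^f(V\setminus Z)\ge\cH^f_\infty(U_n\setminus Z)\ge\Delta\mu(B_n)>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{Bu} Y. Bugeaud, \emph{Intersective sets and Diophantine approximation}, Michigan Math. J. \textbf{52} (2004), 667--682.

\bibitem{Da} E. Daviaud, \emph{An heterogeneous ubiquity theorem, application to self-similar measures with overlaps}, arXiv:2204.01302.

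\bibitem{DR} R. O. Davies and C. A. Rogers, \emph{The problem of subsets of finite positive measure}, Bull. London Math. Soc. \textbf{1} (1969), 47--54.

\bibitem{Du} A. Durand, \emph{Sets with large intersection and ubiquity}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008), 119--144.

\bibitem{EB} S. Eriksson-Bique, \emph{A new Hausdorff content bound for limsup sets}, arXiv:2201.13412.

\bibitem{Fa} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) \textbf{49} (1994), 267--280.

\bibitem{Fe} C. Fernstr\"om, \emph{On the instability of Hausdorff content}, Math. Scand. \textbf{60} (1987), 19--30.

\bibitem{He} Y. He, \emph{A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.

\bibitem{Hei} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext, Springer, New York, 2001.

\bibitem{Ho} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

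\bibitem{KR} H. Koivusalo and M. Rams, \emph{Mass transference principle: from balls to arbitrary shapes}, Int. Math. Res. Not. IMRN (2021), 6315--6330.

\bibitem{MO} P. Mattila and J. Orobitg, \emph{On some properties of Hausdorff content related to instability}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{19} (1994), 393--398.

\bibitem{NS} F. Negreira and E. Sequeira, \emph{Sets with large intersection properties in metric spaces}, arXiv:2010.12003.

\bibitem{Zh} W. Zhong, \emph{Mass transference principle: from balls to arbitrary shapes: measure theory}, J. Math. Anal. Appl. \textbf{495} (2021), 124691.

\end{thebibliography}

\end{document}
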